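\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathcal{N}}
\def\ve{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Instability by comparing two points]{Instability of Turing patterns in reaction-diffusion-ODE systems:\\ a proof by comparing two points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Marciniak-Czochra, Karch and Suzuki proved that a steady state of a reaction-diffusion equation coupled to an ordinary differential equation is nonlinearly unstable if the non-diffusing component is autocatalytic. We give a short proof which uses no linearized operator, no spectral theory and no abstract instability theorem. Subtracting the ordinary differential equations at two points shows that a solution can stay near the steady state only if its initial datum obeys a fixed Lipschitz bound. A small steep bump violates this bound. The argument applies to continuous and discontinuous patterns. A separate elementary argument gives instability in the $L^2$-norm without a spectral gap.
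\end{abstract}

\maketitle

\section{Introduction}

This paper concerns pattern formation in models where a diffusing substance interacts with a process that is localized in space, such as cell growth. In classical reaction-diffusion systems, the mechanism of Turing \cite{Turing} may produce stable patterns near a destabilized constant state. If the activator does not diffuse, its self-enhancement destabilizes those patterns as well.

The basic model is the system
\begin{align}
u_t&=f(u,v) &&\text{for}\quad x\in\Omega,\ t>0,\label{eq1}\\
v_t&=\Delta v+g(u,v) &&\text{for}\quad x\in\Omega,\ t>0,\label{eq2}
\end{align}
where $\Omega\subset\R^N$, $N\geq1$, is a bounded domain of class $C^2$, together with the conditions
\begin{equation}\label{ini}
\partial_\nu v=0\quad\text{on}\ \partial\Omega,\qquad u(\cdot,0)=u_0,\qquad v(\cdot,0)=v_0.
\end{equation}
Unless stated otherwise, we assume only that $f,g\in C^1(\R^2)$.

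The main theorem of Marciniak-Czochra, Karch and Suzuki \cite[Thm.~2.1]{MKS} says that, for $f,g\in C^3$, a regular stationary solution $(U,V)$ is unstable if $f_u(U,V)>0$ at some point. Their proof shows that the range of $f_u(U,V)$ lies in the spectrum of the linearized operator. It then applies the theorem of Shatah and Strauss \cite{SS} in $W^{1,p}(\Omega)^2$ with $p>N$. For discontinuous steady states \cite[Thm.~2.11]{MKS}, they obtain a spectral gap from the analytic Fredholm theorem and apply a result of Friedlander, Strauss and Vishik \cite{FSV}. Cygan, Marciniak-Czochra, Karch and Suzuki \cite{CMKS} later treated several ODEs in spaces of continuous functions. Kowall, Marciniak-Czochra and M\"unnich \cite{KMM} treated bounded steady states of general systems in $L^\infty$, with no gap condition. Both works keep the same two stages: a study of the spectrum, and a passage from spectral to nonlinear instability.

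Our goal is to prove the main theorem of \cite{MKS} without either stage. As long as a solution stays near $(U,V)$, diffusion keeps $v$ uniformly Lipschitz in space. Hence, for $x,y$ in the autocatalytic region, the difference $w(t)=u(x,t)-u(y,t)$ solves a scalar equation
\[
w'=\alpha(t)w+O(|x-y|)\qquad\text{with}\quad \alpha(t)\geq\lambda>0.
\]
Such a function is bounded only if $w(0)=O(|x-y|)$, and an arbitrarily small perturbation of $u_0$ breaks this constraint. Besides local existence, the only tool from partial differential equations is the interior gradient estimate for the heat equation, whose short proof we include.

The ingredients have precedents. The formula which we use for a bounded solution of an expanding ODE is that of the Lyapunov--Perron method. In partly dissipative systems, where the ODE is damped, the non-diffusing component inherits regularity from the diffusing one as $t\to\infty$, see Marion \cite{Marion}. Our argument reverses time in that observation. Competition between the values of $u$ at different points also underlies the spikes found in \cite{MHKS} for the shadow limit, where $v$ does not depend on $x$.

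The results are stated in Section~\ref{sec:main} and illustrated in Section~\ref{sec:ex}. Section~\ref{sec:sup} contains the whole proof of the main theorem and its extension to discontinuous patterns. Section~\ref{sec:L2} is independent of that proof. It is included because the notion of stability formulated in \cite{MKS} for discontinuous patterns uses the $L^2$-norm.

\section{Results and comments}\label{sec:main}

We give $\R^2$ the maximum norm and write $\|\cdot\|_q$ for the $L^q(\Omega)$-norm of scalar and vector functions. A \emph{stationary solution} is a pair $(U,V)\in L^\infty(\Omega)^2$ such that $f(U,V)=0$ almost everywhere and $V\in W^{1,2}(\Omega)$ is a weak solution of
\[
\Delta V+g(U,V)=0\quad\text{in}\ \Omega,\qquad \partial_\nu V=0\quad\text{on}\ \partial\Omega.
\]

\subsection{Instability of regular steady states}
A stationary solution is called \emph{regular} in \cite{MKS} if $U=k(V)$ for a $C^1$-function $k$. Regular solutions are continuous, and this is all that we use.

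\begin{theorem}[Instability of regular solutions]\label{thm:main}
Let $(U,V)$ be a continuous stationary solution which satisfies the autocatalysis condition
\begin{equation}\label{auto}
f_u\big(U(x_0),V(x_0)\big)>0\qquad\text{for some}\quad x_0\in\Omega.
\end{equation}
Then there exist $\ve>0$ and nonnegative functions $\varphi_r\in C_c^\infty(\Omega)$, defined for small $r>0$, with the following properties.
\begin{itemize}
\item[(a)] As $r\to0$, we have $\varphi_r\to0$ uniformly and in $W^{1,p}(\Omega)$ for every $p<\infty$.
\item[(b)] The solution of \eqref{eq1}--\eqref{ini} with $(u_0,v_0)=(U+\varphi_r,V)$ satisfies
\[
\|(u,v)(t)-(U,V)\|_\infty>\ve
\]
at some time $t$ in its interval of existence.
\end{itemize}
\end{theorem}

\begin{rem}
Since $W^{1,p}(\Omega)\subset L^\infty(\Omega)$ for $p>N$, the solution $(U,V)$ is unstable in the Lyapunov sense in $W^{1,p}(\Omega)^2$ for every $p\in(N,\infty)$. This is \cite[Thm.~2.1]{MKS} in the space used there. The same perturbations give instability in the supremum norm.
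\end{rem}

The theorem is a consequence of the following restriction on solutions which remain in the region $f_u>0$.

\begin{prop}\label{prop:lip}
Fix a stationary solution $(U,V)$, a ball $B$ with $\overline B\subset\Omega$, and a product of compact intervals $Q\subset\R^2$ on which $f_u>0$. There exists a constant $K$ with the following property. Let $(u,v)$ be a global solution of \eqref{eq1}--\eqref{ini} such that $v_0=V$ and $\|(u,v)(t)-(U,V)\|_\infty\leq1$ for all $t\geq0$. If $E\subset B$ is measurable and $(u,v)\in Q$ almost everywhere in $E\times(0,\infty)$, then
\begin{equation}\label{lip}
|u_0(x)-u_0(y)|\leq K|x-y|\qquad\text{for almost all}\quad (x,y)\in E\times E.
\end{equation}
\end{prop}

\subsection{Instability of non-regular steady states}
If the equation $f(U,V)=0$ has several branches of solutions, then $U$ may jump between them. In this case, it is enough to have autocatalysis on a set of positive measure.

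\begin{theorem}[Instability of weak solutions]\label{thm:weak}
Let $(U,V)$ be a stationary solution such that $f_u(U,V)>0$ on a set of positive measure.
\begin{itemize}
\item[(i)] The conclusion of Theorem~\ref{thm:main} holds.
\item[(ii)] Assume that $f,g\in C^2$. Then there is $\ve>0$ such that, for every $\delta>0$, problem \eqref{eq1}--\eqref{ini} has a bounded solution on some interval $[0,T]$ with
\[
\|(u_0,v_0)-(U,V)\|_\infty\leq\delta\qquad\text{and}\qquad\|(u,v)(T)-(U,V)\|_2\geq\ve.
\]
\end{itemize}
\end{theorem}

\begin{rem}
In \cite[Thm.~2.11 and Cor.~2.12]{MKS}, the function $f_u(U,V)$ is required to be continuous near one point and to have a positive lower bound, either on $\Omega$ or on the set $\{U\neq0\}$, which then contains a ball. Both statements are therefore contained in Theorem~\ref{thm:weak}. Part (i) gives them in $L^\infty$. Part (ii) gives them in the $(L^\infty,L^2)$-sense of \cite[Sec.~4.5]{MKS}, where bounded perturbations are measured in $L^2$.
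\end{rem}

\begin{rem}
We consider one ODE and one diffusion equation, as in \cite{MKS}. We do not recover the description of the spectrum, or the results for larger systems in \cite{CMKS,KMM}.
\end{rem}

\section{Model example}\label{sec:ex}

Following \cite[Sec.~3.1]{MKS}, consider the Gray--Scott kinetics
\[
f(u,v)=u^2v-(k_1+k_2)u,\qquad g(u,v)=-u^2v+k_1(1-v),\qquad k_1,k_2>0.
\]
Wherever $U\neq0$, a stationary solution satisfies $UV=k_1+k_2$, so $f_u(U,V)=k_1+k_2>0$. If $U=0$ almost everywhere, then $V=1$. By Theorem~\ref{thm:weak}, every stationary solution other than $(0,1)$ is unstable. It is destabilized by adding an arbitrarily small amount of the activator near a single point.

\section{Instability of the stationary solutions}\label{sec:sup}

\subsection{Existence of solutions}
Let $e^{t\Delta}$ be the Neumann heat semigroup. Solutions of \eqref{eq1}--\eqref{ini} are understood in the mild sense:
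\[
u(t)=u_0+\int_0^tf(u,v)(s)\,ds,\qquad
v(t)=e^{t\Delta}v_0+\int_0^te^{(t-s)\Delta}g(u,v)(s)\,ds.
\]
For $u_0,v_0\in L^\infty(\Omega)$, the contraction principle gives a unique maximal solution. It is bounded on compact subintervals of its interval of existence, and it is global if its $L^\infty$-norm stays bounded \cite[Part~II, Thm.~1]{Rothe}. The function $v$ is continuous in time with values in $L^2(\Omega)$ and satisfies \eqref{eq2} in the sense of distributions. For almost every $x$, the function $u(x,\cdot)$ is absolutely continuous and satisfies \eqref{eq1}. Stationary solutions are mild solutions independent of time.

\subsection{Gradient estimate}
The next lemma is classical.

\begin{lemma}\label{lem:grad}
Let $B$ be a ball with $\overline B\subset\Omega$. Suppose that $v_t-\Delta v=F$ in the sense of distributions on $\Omega\times\R$, where $|v|,|F|\leq M$. Then, with $C_0=C_0(B,\Omega)$,
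\[
|v(x,t)-v(y,t)|\leq C_0M|x-y|\qquad\text{for almost all}\quad (x,y,t)\in B\times B\times\R.
\]
\end{lemma}

\begin{proof}
Take $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $\overline B$. After mollifying in $(x,t)$, we may assume that $v$ is smooth near $\operatorname{supp}\zeta\times\R$. We have
\[
(\partial_t-\Delta+1)(\zeta v)=H-2\operatorname{div}(v\nabla\zeta),\qquad H=\zeta(F+v)+v\Delta\zeta.
\]
Thus, if $G_s$ denotes the Gauss kernel on $\R^N$,
\[
\zeta v(t)=\int_0^\infty e^{-s}\Big(G_s*H(t-s)-2\sum_{j}\partial_jG_s*\big(v(t-s)\partial_j\zeta\big)\Big)\,ds.
\]
Now $\|\nabla G_s\|_{L^1(\R^N)}=Cs^{-1/2}$. Moreover, $|\nabla^2G_s(x-y)|\leq C|x-y|^{-N-2}$, which is bounded for $x\in B$ and $y\in\operatorname{supp}\nabla\zeta$. Hence $|\nabla v|\leq CM\int_0^\infty e^{-s}(s^{-1/2}+1)\,ds$ on $B\times\R$.
\end{proof}

\subsection{Proofs of instability results}

\begin{proof}[Proof of Proposition~\ref{prop:lip}]
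Set $(u,v)=(U,V)$ for $t<0$. Since $v_0=V$, equation \eqref{eq2} holds on $\Omega\times\R$. Both $|v|$ and $|g(u,v)|$ are bounded by a number $M$ which depends only on $g$ and $\|(U,V)\|_\infty$, so Lemma~\ref{lem:grad} applies. Put
\[
\lambda=\min_Qf_u>0,\qquad K=\frac{C_0M}{\lambda}\max_Q|f_v|.
\]
For almost all $(x,y)\in E\times E$, the function $w(t)=u(x,t)-u(y,t)$ is bounded on $[0,\infty)$ and solves $w'=\alpha w+\beta$, where
\begin{align*}
\alpha(t)&=\int_0^1f_u\big(u(y,t)+sw(t),v(x,t)\big)\,ds,\\
\beta(t)&=f\big(u(y,t),v(x,t)\big)-f\big(u(y,t),v(y,t)\big).
\end{align*}
All the arguments of $f_u$ and $f$ here lie in the rectangle $Q$. Therefore $\alpha\geq\lambda$ and, by Lemma~\ref{lem:grad}, $|\beta|\leq\lambda K|x-y|$ for almost all $t>0$. We multiply the equation for $w$ by $\exp(-\int_0^t\alpha)$ and integrate over $(0,\infty)$. Since $w$ is bounded, this gives
\[
|w(0)|=\Big|\int_0^\infty e^{-\int_0^t\alpha}\,\beta(t)\,dt\Big|\leq K|x-y|.\qedhere
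\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{auto}, there is $\ve\in(0,1]$ such that $f_u>0$ on the square
\[
Q=\big\{z\in\R^2:\ |z-(U,V)(x_0)|\leq2\ve\big\}.
\]
Choose a ball $B$ centered at $x_0$, with $\overline B\subset\Omega$, on which
\begin{equation}\label{close}
|(U,V)(x)-(U,V)(x_0)|\leq\ve.
\end{equation}
Let $K$ be the constant from Proposition~\ref{prop:lip}. Fix a nonnegative $\theta\in C_c^\infty(\R^N)$ and points $\xi_1,\xi_2$ such that
\begin{equation}\label{steep}
|\theta(\xi_1)-\theta(\xi_2)|>2K|\xi_1-\xi_2|,
\end{equation}
and define
\[
\varphi_r(x)=r\,\theta\Big(\frac{x-x_0}{r}\Big).
\]
Then $\|\varphi_r\|_\infty=O(r)$ and $\|\nabla\varphi_r\|_p=O(r^{N/p})$, which proves (a).

Let $r$ be so small that $B$ contains $\operatorname{supp}\varphi_r$ and both points $x_0+r\xi_i$. Suppose that (b) fails. Then the solution starting from $(U+\varphi_r,V)$ is global and, by \eqref{close}, takes values in $Q$ on $B\times(0,\infty)$. We apply Proposition~\ref{prop:lip} with $E=B$ to this solution and to $(U,V)$ itself. It shows that the continuous functions $U+\varphi_r$ and $U$ are $K$-Lipschitz on $B$. Hence $\varphi_r$ is $2K$-Lipschitz on $B$. At the points $x_0+r\xi_i$, this contradicts \eqref{steep}.
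\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}{\rm (i)}]
Choose a Lebesgue point $x_0$ of $(U,V)$ at which \eqref{auto} holds, and any ball $B$ centered at $x_0$ with $\overline B\subset\Omega$. Define $\ve$, $Q$, $K$ and $\varphi_r$ as above. The set $E$ of points $x\in B$ satisfying \eqref{close} has density one at $x_0$. If (b) fails, Proposition~\ref{prop:lip} gives, as before,
\[
|\varphi_r(x)-\varphi_r(y)|\leq2K|x-y|\qquad\text{for almost all}\quad (x,y)\in E\times E.
\]
However, \eqref{steep} persists when $\xi_1,\xi_2$ range over two small balls $B_1,B_2$. By the density property, $E$ meets both $x_0+rB_1$ and $x_0+rB_2$ in sets of positive measure for all small $r$. This is a contradiction.
\end{proof}

\section{Instability in the $L^2$-norm}\label{sec:L2}

A narrow bump need not become large in $L^2$, so Theorem~\ref{thm:weak}(ii) calls for other perturbations. Here we use the linearized equation, though not its spectrum. We need the following standard facts \cite[Ch.~1--2]{Davies}. For $\tau>0$, the operator $e^{\tau\Delta}$ is a contraction on $L^\infty(\Omega)$, is compact on $L^2(\Omega)$, and is bounded from $L^2(\Omega)$ to $L^\infty(\Omega)$. By the semigroup property, it is also compact from $L^2(\Omega)$ to $L^\infty(\Omega)$. Separating the times $s>t-\tau$ from the others, we obtain
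\begin{equation}\label{split}
\Big\|\int_0^te^{(t-s)\Delta}F(s)\,ds\Big\|_\infty\leq\tau\sup_{0\leq s\leq t}\|F(s)\|_\infty+\int_0^t\|e^{\tau\Delta}F(s)\|_\infty\,ds.
\end{equation}

\subsection{Growing solutions of the linear problem}
Denote by $a,b,c,d$ the functions $f_u,f_v,g_u,g_v$ evaluated at $(U,V)$, and by $M$ the sum of their $L^\infty$-norms. The system
\begin{equation}\label{lin}
\varphi_t=a\varphi+b\psi,\qquad\psi_t=\Delta\psi+c\varphi+d\psi,\qquad\partial_\nu\psi=0
\end{equation}
for $z=(\varphi,\psi)$ defines a strongly continuous semigroup $S(t)$ on $L^2(\Omega)^2$. Picard iteration gives $\|S(t)\|_{L^\infty\to L^\infty}\leq e^{Mt}$. We set
\[
\omega=\limsup_{t\to\infty}\frac1t\log\|S(t)\|_{L^\infty\to L^\infty},\qquad\Lambda=\operatorname*{ess\,sup}_\Omega a>0.
\]

\begin{lemma}\label{lem:lin}
There exist $\mu>\max\{0,\omega/2\}$ and $\kappa>0$ such that, for every $\delta>0$, some solution $z$ of \eqref{lin} and some $T>0$ satisfy
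\begin{equation}\label{grow}
\|z(0)\|_\infty\leq\delta,\qquad\|z(t)\|_\infty\leq e^{\mu(t-T)}\ \ \text{on}\ [0,T],\qquad\|z(T)\|_2\geq\kappa.
\end{equation}
\end{lemma}

\begin{proof}
{\it Case I: $\omega\leq\Lambda$.} We use the fact that $\psi$ hardly responds to rapid oscillations of $\varphi$. Fix $\mu\in(\Lambda/2,\Lambda)$, so that $D=\{a>\mu\}$ has positive measure. Choose $T>0$ with $e^{-\mu T}\leq\delta$ and put
\[
p_n(x,t)=\tfrac12\mathbf 1_D(x)\,e^{a(x)(t-T)}\sin(nx_1),\qquad z_n(t)=S(t)\big(p_n(0),0\big).
\]
Since $\partial_tp_n=ap_n$, the pair $(p_n,0)$ solves \eqref{lin} up to the term $cp_n$ in the second equation. The integral form of \eqref{lin} and the Gronwall inequality give
\[
\sup_{[0,T]}\|z_n-(p_n,0)\|_\infty\leq e^{MT}\sup_{t\in[0,T]}\Big\|\int_0^te^{(t-s)\Delta}\big(cp_n(s)\big)\,ds\Big\|_\infty.
\]
For each $s$, the Riemann--Lebesgue lemma shows that $cp_n(s)\to0$ weakly in $L^2$. By compactness, $\|e^{\tau\Delta}(cp_n(s))\|_\infty\to0$ for every $\tau>0$. Hence the right-hand side tends to zero, by \eqref{split} and dominated convergence. Finally, $|p_n|\leq\frac12e^{\mu(t-T)}$ on $[0,T]$ and $\|p_n(T)\|_2^2\to|D|/8$. Thus $z_n$ satisfies \eqref{grow} with $\kappa=|D|^{1/2}/3$ for large $n$.

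{\it Case II: $\omega>\Lambda$.} Fix $\mu$ with $\max\{\Lambda,\omega/2\}<\mu<\omega$, and write
\[
[h]_q=\sup_{0\leq t\leq T}e^{-\mu t}\|h(t)\|_q.
\]
Let $z$ be a solution with $\|z(0)\|_\infty=1$. Variation of constants in the first equation of \eqref{lin}, and inequality \eqref{split} in the second, yield
\[
[\varphi]_\infty\leq1+\frac{M}{\mu-\Lambda}[\psi]_\infty,\qquad
[\psi]_\infty\leq1+M\tau[z]_\infty+\frac M\mu\|e^{\tau\Delta}\|_{L^2\to L^\infty}[z]_2.
\]
For a small fixed $\tau$, it follows that
\begin{equation}\label{smooth}
[z]_\infty\leq C_1\big(1+[z]_2\big),
\end{equation}
with $C_1$ independent of $z$ and $T$. Since $\mu<\omega$, the left-hand side is unbounded as $z$ and $T$ vary, and hence so is $[z]_2$. Thus, for every $n>1+|\Omega|^{1/2}$, there are such a solution $z$ and a first time $T>0$ at which $e^{-\mu T}\|z(T)\|_2=n$. For this $T$, inequality \eqref{smooth} gives $[z]_\infty\leq2C_1n$. If $n$ is large, then $z/(2C_1ne^{\mu T})$ satisfies \eqref{grow} with $\kappa=1/(2C_1)$.
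\end{proof}

\subsection{Passage to the nonlinear problem}
The last step is the usual bootstrap argument, as in Guo and Strauss \cite{GS} and in Friedlander, Pavlovi\'c and Shvydkoy \cite{FPS}.

\begin{proof}[Proof of Theorem~\ref{thm:weak}{\rm (ii)}]
Take $\mu,\kappa,z,T$ from Lemma~\ref{lem:lin}. Fix $\gamma\in(\omega,2\mu)$ and $C_2$ such that $\|S(t)\|_{L^\infty\to L^\infty}\leq C_2e^{\gamma t}$ for $t\geq0$. For $\eta\in(0,1/2]$, let $W=(u,v)-(U,V)$, where $(u,v)$ is the solution with $W(0)=\eta z(0)$. Then
\[
W(t)=\eta z(t)+\int_0^tS(t-s)\N(W(s))\,ds,
\]
where the Taylor remainder $\N$ of $(f,g)$ satisfies $|\N(W)|\leq C|W|^2$ for $|W|\leq1$. Consequently,
\[
\|W(t)-\eta z(t)\|_\infty\leq h(t):=C_2\int_0^te^{\gamma(t-s)}\|\N(W(s))\|_\infty\,ds.
\]
The function $h$ is continuous and $h(0)=0$. Suppose that $t\leq T$ and that $h(s)\leq\eta e^{\mu(s-T)}$ on $[0,t]$. Then $\|W(s)\|_\infty\leq2\eta e^{\mu(s-T)}\leq1$ on $[0,t]$. Since $\gamma<2\mu$, we obtain
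\begin{equation}\label{boot}
h(t)\leq C_3\eta^2e^{2\mu(t-T)},
\end{equation}
with $C_3$ independent of $\eta$, $\delta$ and $T$. Fix $\eta$ so small that $C_3\eta\leq1/2$ and $C_3\eta|\Omega|^{1/2}\leq\kappa/2$. Then \eqref{boot} improves the assumed bound on $h$ by a factor of two. By continuity, the solution exists on $[0,T]$ and \eqref{boot} holds there. Therefore $\|W(0)\|_\infty\leq\delta$ and
\[
\|W(T)\|_2\geq\eta\kappa-C_3\eta^2|\Omega|^{1/2}\geq\eta\kappa/2.
\]
The number $\ve=\eta\kappa/2$ does not depend on $\delta$.
\end{proof}

\end{document}
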